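\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bC}{\mathbb{C}}\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}\newcommand{\bR}{\mathbb{R}}
\newcommand{\orb}{[\mathbb{C}^3/\mathbb{Z}_3]}
\newcommand{\KP}{K_{\mathbb{P}^2}}
\newcommand{\ob}{\bar\omega}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\fp}{\mathfrak{p}}\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem*{mtheorem}{Main Result}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem*{Rem}{Remark}

\begin{document}

\title{Elliptic Dilogarithms, $\bZ_3$-Hodge Integrals and Closed Forms for the GW Potential of $\orb$}
\author{Claude}
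\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We express the full genus zero equivariant Gromov-Witten potential of $\orb$ through the elliptic dilogarithm when the torus weights satisfy $t_1+t_2+t_3=0$ or $t_j=-2t_i$. For commensurable weights we reduce it to a finite system of ODEs. For all other weights we prove that it is not differentially algebraic, which rules out a closed form.
\end{abstract}

\section*{Introduction}
\subsection*{Results}

Let $\bZ_3$ act on $\bC^3$ by scalars, and let $\omega$, $\ob$ be the twisted sectors of $\orb$ of ages $1$ and $2$. Write $t=(t_1,t_2,t_3)$ for the weights of $(\bC^*)^3$ and $e_1,e_2,e_3$ for their elementary symmetric functions. We consider the genus zero potential
$$
F(x,y)=\sum_{n_1+n_2\ge3}\langle\omega^{n_1}\ob^{n_2}\rangle\frac{x^{n_1}}{n_1!}\frac{y^{n_2}}{n_2!}.
$$
The invariant $\langle\omega^{n_1}\ob^{n_2}\rangle$ is a symmetric form of degree $n_2$ in $t$, whose coefficients are, up to sign, the three-part $\bZ_3$-Hodge integrals. We may therefore specialize $t$ to any point of $\bC^3$. Rescaling $t$ amounts to rescaling $y$.

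Cadman and Cavalieri \cite{CC} determined these invariants by recursions, rewrote the recursions as PDEs, and asked for a closed form for $F$. The answer depends on $t$. To state it, we pass to the Legendre transform
$$
A=3F_{xx},\qquad H(A,y)=Ax-3F_x .
$$
Nothing is lost: $x=H_A$, so $H$ gives $F_x$, and WDVV then gives $F_{yyy}$. For $\re\sigma<0$ and $v$ near $2\pi\ii/3$, define the elliptic dilogarithm
$$
h(v,\sigma)=\frac{v^2}{4}-\frac{\sigma v}{12}+\sum_{n\ge0}\mathrm{Li}_2(e^{n\sigma+v})-\sum_{n\ge1}\mathrm{Li}_2(e^{n\sigma-v}),
$$
and set
$$
b_0=\frac{\Gamma(1/3)}{\Gamma(2/3)^2},\qquad \varepsilon=\frac{\Gamma(2/3)^3}{\Gamma(1/3)^3},\qquad \sigma_0=\pi\ii-\frac{\pi}{\sqrt3}.
$$

A series is \textbf{differentially algebraic} if it and its partial derivatives generate a field of finite transcendence degree over $\bC$. This is a very permissive notion of closed form. It covers everything built in finitely many steps from algebraic functions, exponentials, polylogarithms, theta functions, and hypergeometric or Painlev\'e functions with fixed parameters, by composition, inversion and indefinite integration. In particular it covers formulas that involve an inverse mirror map.

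\begin{mtheorem}
Let $t\in\bC^3$.
\begin{enumerate}
\item Suppose that $t_1+t_2+t_3=0$ and put $m=(1,1,1)$, or suppose that $t_2=-2t_1\ne0$ and put $m=\left(\frac{8t_1-2t_3}{3t_1},\frac{t_1+2t_3}{3t_1},0\right)$. With $J=-\ii\sqrt3\,b_0(1+\varepsilon A)$,
\begin{equation}\label{closed}
H=-3J\sum_{k=1}^3m_k\,h\!\left(\frac{2\pi\ii}{3}+\frac{t_ky}{J},\ \sigma_0+\frac{A}{b_0^2(1+\varepsilon A)}\right)+\frac{\varepsilon e_3y^3}{2(1+\varepsilon A)},
\end{equation}
where the constant and linear terms in $(A,y)$ are to be discarded.
\item $F$ is differentially algebraic if and only if one of the following holds:
\begin{enumerate}
\item $t_1+t_2+t_3=0$;
\item $t_j=-2t_i$ for some $i\ne j$;
\item $t$ is a complex multiple of a vector in $\bZ^3$.
\end{enumerate}
\end{enumerate}
\end{mtheorem}

Both parts rest on the following reformulation, valid for all weights.

\begin{prop}\label{reform}
The series $H$ is the solution of the single equation
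\begin{equation}\label{pde}
e_3H_{AAA}=\partial_y\left(H_{Ay}^2-H_{AA}H_{yy}\right)
\end{equation}
with the hypergeometric initial conditions (\ref{data}), (\ref{orbframe}). Let $\bar H$ be the Legendre transform of the big equivariant potential of the crepant resolution $\KP$. After analytic continuation of each coefficient in $y$, and up to an affine function,
\begin{equation}\label{sym}
H(A,y)=J\,\bar H\!\left(\bar A,\frac yJ\right)+\frac{\gamma e_3y^3}{2J},\qquad J=\gamma A+\gamma',\quad \frac{d\bar A}{dA}=\frac1{J^2},
\end{equation}
for some constants $\gamma,\gamma'$.
\end{prop}

\subsection*{History and Connections}

The non-equivariant invariants, which make up $F(x,0)$, were predicted in \cite{ABK} and computed in \cite{CCIT}, \cite{CC} and \cite{BC}. The closest earlier results, besides \cite{CC}, are the following.
\begin{description}
\item[\cite{CCIT}:] Coates, Corti, Iritani and Tseng determine the Lagrangian cone of $\orb$. This gives the $J$-function explicitly along $y=0$. Since $\ob$ has age $2$, the dependence on $y$ has to be extracted order by order. For $[\bC^2/\bZ_n]$, where all twisted sectors have age $1$, they find the whole potential, extending \cite{BGP}.
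\item[\cite{BC}:] Bayer and Cadman give linear recursions for all genus zero invariants of $[\bC^N/\mu_r]$, and a combinatorial formula for $\langle\omega^n\rangle$.
\end{description}
The theory at $y=0$ is now understood in all genera, through modularity and the holomorphic anomaly equation \cite{LP,CI}, topological recursion \cite{FLZ} and the conifold gap \cite{Br}. To our knowledge, the sum over all numbers of $\ob$ insertions had not been found in closed form for any $t$ with $e_3\neq0$, and no obstruction to finding it was known. Like \cite{CC}, we work in genus zero.

\subsubsection*{The Crepant Resolution Conjecture}
The theories of $\orb$ and $\KP$ are known to be related by a symplectic transformation \cite{CIT,CIJ}. Cadman and Cavalieri asked for a direct relation between the invariants, and (\ref{sym}) is one. At $y=0$ it is the change of polarization of \cite{ABK}. Proposition \ref{reform} follows quickly from the known mirror theorems, and the substance of this paper is the Main Result.

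\subsubsection*{Elliptic solutions of WDVV}
Formula (\ref{closed}) was suggested by the Frobenius structures of Dubrovin and Krichever on spaces of curves with a meromorphic differential \cite{Du,Kr}. Elliptic polylogarithms appear in other solutions of WDVV in \cite{St}.

\subsection*{Strategy and Techniques}

We verify (\ref{closed}) by means of Fay's identity. For commensurable weights we use a shift operator, in the spirit of \cite{Ir}. To exclude the remaining weights we use two classical constraints on solutions of algebraic differential equations.
\begin{description}
\item[Denominators:] by a theorem of Hurwitz \cite{Hu}, few primes divide the denominators of such a solution. Localization on $\KP$ produces too many. This works unless the differences $t_i-t_j$ are commensurable.
\item[Exponents:] by a theorem of Ostrowski \cite{Os}, the exponents of a Dirichlet series solution generate a finitely generated group. In the remaining case we follow the quantum cohomology to infinity along a canonical coordinate, and find that the exponents are governed by the zeros of a Molien series. We use the dressing method \cite{Zak,AvL} and an inversion in the style of \cite{BO}. The idea of studying such zeros through Lang's theorem on tori is taken from Kurasov and Sarnak \cite{KS}.
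\end{description}

\subsection*{Plan of the Paper}
Section \ref{gw} proves Proposition \ref{reform} and collects facts on differential algebraicity. Section \ref{pos} contains the positive results, and sections \ref{den} and \ref{expo} the two obstructions. Section \ref{pf} assembles the Main Result. Section \ref{table} lists some invariants and tests (\ref{closed}) against them.

\section{Gromov-Witten Theory of $\orb$}\label{gw}

\subsection{WDVV and the Legendre Transform}

Let $V$ be the orbifold cohomology, with basis $\phi_0=\one$, $\phi_1=\omega$, $\phi_2=\ob$, indexed modulo $3$. For $e_3\ne0$ the nonzero pairings are $(\one,\one)=1/(3e_3)$ and $(\omega,\ob)=1/3$. Put $B=3F_{xy}$, $C=3F_{yy}$ and
$$
M=\begin{pmatrix}0&e_3y&e_3x\\ x&B&C\\ y&A&B\end{pmatrix}.
$$
Quantum multiplication by $\omega$ and by $\ob$ is given by $M_x$ and $M_y$. These matrices commute, which is the WDVV equation
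\begin{equation}\label{wdvv}
dA\wedge dC=e_3\,dx\wedge dy .
\end{equation}
Since $\langle\omega^3\rangle=1/3$, we have $A_x(0)=1$. Hence $(A,y)$ are coordinates, $\one$ is a cyclic vector for $M_x$, and $M_y$ is a polynomial in $M_x$ with coefficients in $\bC[[x,y]]$.

Throughout, $s=1/z$. The fundamental solution $L(x,y,s)$ is defined by
$$
dL=sL\,dM,\qquad L(0,0,s)=1 .
$$
Its Taylor coefficients in $x,y$ are polynomials in $s$ and $t$. Thus the identities of this section, once proved for $e_3\neq0$, hold for all $t$.

By construction $H_A=x$ and $H_y=-B$. In the coordinates $(A,y)$, the closedness of $B\,dx+C\,dy$ and equation (\ref{wdvv}) read
\begin{equation}\label{Ceq}
C_A=H_{Ay}^2-H_{AA}H_{yy},\qquad C_y=e_3H_{AA}.
\end{equation}
This gives (\ref{pde}). When $H_{AA}$ is invertible, (\ref{pde}) can be solved for $H_{yyy}$, so a solution is determined by $H,H_y,H_{yy}$ at $y=0$.

\subsection{Initial Conditions}

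Let $\psi$ be a new variable, $\theta=\psi\,d/d\psi$ and $\delta=1+\psi^3/27$. In sections \ref{gw} and \ref{pos}, a prime on a function of $\psi$ denotes $d/d\psi$.

\begin{Def}
A \textbf{frame} is a pair $(f,A)$ of holomorphic functions of $\psi$, on a disc where $\delta f\neq0$, such that
$$
(\delta f')'+\frac{\psi f}{27}=0,\qquad A'=\frac1{\delta f^2}.
$$
The \textbf{solution attached to the frame} is the solution of (\ref{pde}), a formal series in $y$ with holomorphic coefficients, such that
\begin{equation}\label{data}
H_{AA}=\delta f^3,\qquad H_y=-\frac{e_1}2\log\delta,\qquad H_{yy}=\frac{e_2}{3}\psi f\qquad\text{at }y=0.
\end{equation}
We regard it modulo affine functions of $(A,y)$.
\end{Def}

The function $Af$ is a second solution of the linear equation for $f$. The coefficients of $H$ continue analytically along any path that avoids the zeros of $\delta f$.

\begin{lemma}\label{cauchy}
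The series $H$ of $\orb$ is attached to the frame
\begin{equation}\label{orbframe}
f={}_2F_1(\tfrac13,\tfrac13;\tfrac23;1-\delta),\qquad Af=\psi\;{}_2F_1(\tfrac23,\tfrac23;\tfrac43;1-\delta).
\end{equation}
\end{lemma}

\begin{proof}
Define $c_k=s^k$ for $k=0,1,2$, and
\begin{equation}\label{Ifun}
c_{k+3}=c_k\prod_{i=1}^3\left(t_is-\frac k3\right),\qquad I(\psi,s)=\sum_{k\ge0}c_k\frac{\psi^k}{k!}\phi_k .
\end{equation}
Write $I=\one+s\,x(\psi)\,\omega+O(s^2)$. The mirror theorem of \cite{CCIT} states that $I=L(x(\psi),0,s)\one$. From (\ref{Ifun}),
\begin{equation}\label{PF}
\partial_\psi^3I=\prod_i(t_is-\theta/3)\,I .
\end{equation}
The coefficient of $s$ in (\ref{PF}) is the linear equation for $f=x'$.

Now use $z\partial_\psi\circ L=L\circ(z\partial_\psi+M')$ to cancel $L$ from (\ref{PF}), and set $z=0$. We find that the cubic $\mu^3-\prod(t_i-\psi\mu/3)$, evaluated at $\mu=M'$, kills the cyclic vector $\one$. So this cubic is $\delta$ times the characteristic polynomial of $M'$, which is
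$$
\mu^3-2B'\mu^2+(B'^2-A'C')\mu-e_3f^2A'.
$$
Therefore
$$
f^2A'=\frac1\delta,\qquad 2B'=\frac{e_1\psi^2}{9\delta},\qquad B'^2-A'C'=\frac{e_2\psi}{3\delta}.
$$
We have $H_{AA}=f/A'$ and $H_y=-B$, and (\ref{Ceq}) gives $B'^2-A'C'=A'^2H_{AA}H_{yy}$. This proves (\ref{data}). The values $f(0)=1$ and $f'(0)=A(0)=0$ give (\ref{orbframe}).
\end{proof}

\subsection{Change of Frame}

\begin{lemma}\label{change}
Let $(f,A)$ and $(\bar f,\bar A)$ be frames on the same disc. Then $J=\bar f/f$ has the form $\gamma A+\gamma'$, and the attached solutions are related by (\ref{sym}).
\end{lemma}

\begin{proof}
The function $\bar f$ is a combination of $Af$ and $f$, and $d\bar A/dA=f^2/\bar f^2=J^{-2}$. Define $H$ by (\ref{sym}). At $y=0$ we have $H_{AA}=J^{-3}\bar H_{11}$, $H_y=\bar H_2$ and $H_{yy}=J^{-1}\bar H_{22}$, where the subscripts $1,2$ refer to the variables $\bar A$ and $\bar y=y/J$. So $H$ satisfies (\ref{data}).

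To check (\ref{pde}), write $H=J(\bar H+P)$ with $P=\gamma e_3J\bar y^3/2$. Put $u=\gamma y=\gamma J\bar y$ and $[G]=G_{12}^2-G_{11}G_{22}$. The chain rule gives
$$
H_{Ay}^2-H_{AA}H_{yy}=J^{-4}[\bar H+P].
$$
As $J_1=\gamma J^2$, we have $(P_{11},P_{12},P_{22})=e_3(u^3,\frac32u^2,3u)$, so
$$
[\bar H+P]=[\bar H]-e_3\left(3u\bar H_{11}-3u^2\bar H_{12}+u^3\bar H_{22}\right)-\tfrac34e_3^2u^4 .
$$
On the other hand,
\begin{align*}
J^5H_{AAA}={}&\bar H_{111}-3u\bar H_{112}+3u^2\bar H_{122}-u^3\bar H_{222}\\
&-3\gamma J\left(\bar H_{11}-2u\bar H_{12}+u^2\bar H_{22}\right)-3e_3\gamma Ju^3 .
\end{align*}
Since $u_2=\gamma J$ and $[\bar H]_2=e_3\bar H_{111}$, we get $[\bar H+P]_2=e_3J^5H_{AAA}$, which is (\ref{pde}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{reform}]
It remains to treat $\KP$. Its $i$-th fixed point has tangent weights $t_j-t_i$, $t_k-t_i$, $3t_i$. Let $p$ be the hyperplane class with restrictions $-t_i$. By localization, the integrals of $1,p,p^2,p^3,p^4$ are $1/(3e_3),0,0,-1/3,e_1/3$. So the basis $1$, $-p$, $p^2+e_1p/2$ has the same pairings as $\one,\omega,\ob$.

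Let $\bar F(x,y)$ be the genus zero potential at the class $-xp+y(p^2+e_1p/2)$, with the Novikov variable absorbed in $e^{-x}$. Its coefficients are polynomial in $t$, it satisfies (\ref{wdvv}), and $3\bar F_{xxx}=1+O(e^{-x})$. By Givental's mirror theorem \cite{Gi}, the $J$-function at $(x(\psi),0)$ is
$$
\sum_{d\ge0}\psi^{-3(d+ps)}\frac{\prod_{k=0}^{3d-1}(-3ps-k)}{\prod_i\prod_{k=1}^d((p+t_i)s+k)}=1-s\,x(\psi)\,p+O(s^2).
$$
This also satisfies (\ref{PF}). The proof of Lemma \ref{cauchy} therefore shows that the Legendre transform $\bar H$ of $\bar F$ is attached to a frame near $\psi=\infty$. In particular its coefficients in $y$ converge there. Now apply Lemma \ref{change}.
\end{proof}

\subsection{Differentially Algebraic Series}

Counting transcendence degrees shows that differential algebraicity is preserved by algebraic operations, by solving compatible linear systems $dZ=Z\Omega$, and by differentially algebraic changes of coordinates and their inverses. If $g$ is differentially algebraic and $\partial$ is a coordinate derivative, then $P(g,\partial g,\dots,\partial^ng)=0$ for some nonzero polynomial $P$ with \emph{constant} coefficients. We call this an algebraic ODE. In one variable the converse holds.

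By (\ref{wdvv}), $F_{yyy}$ is a rational function of the derivatives of $F_x$. Together with Proposition \ref{reform}, this shows that \emph{if one of $F,H,\bar H,\bar F$ is differentially algebraic, so are the others.}

By a \textbf{Dirichlet series} we mean a formal sum $g=\sum g_\mu(r)e^{-\mu r}$ with $g_\mu\in\bC[r]$. We require that each exponent $\mu$ is zero or has positive real part, and that only finitely many have real part below any given bound. The next lemma is a version of the theorems of Ostrowski and Hurwitz.

\begin{lemma}\label{HO}
Let $g$ be a Dirichlet series satisfying an algebraic ODE.
\begin{enumerate}
\item The exponents of $g$ generate a finitely generated group.
\item If $g=\sum_{n\ge0}g_ne^{-nr}$ with all $g_n$ in a number field, then $g_0,\dots,g_X$ are integral at all but $O(X\log X)$ primes of that field.
\end{enumerate}
\end{lemma}

\begin{proof}
Order exponents by real part, then by imaginary part. Choose $P$ of least degree. In case 2, choose it over the number field, as we may since the condition on $P$ is linear. By minimality, the partial derivatives $P_i$ do not all vanish at $g$. Let $\nu$ be the least exponent occurring in the series $P_i(g)$. Let $\ell=\sum_iP_i(g)_\nu\,\partial^i$, a nonzero linear operator with polynomial coefficients.

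Suppose $\re\mu>\re\nu$, and let $g_{<\mu}$ be the truncation of $g$. Expand $P(g_{<\mu})$ by Taylor's formula around $g$. The terms of order at least two have exponents $\ge2\mu>\mu+\nu$. Hence
\begin{equation}\label{rec}
\ell(g_\mu e^{-\mu r})=-P(g_{<\mu})_{\mu+\nu}\,e^{-\mu r}.
\end{equation}
If $\mu$ is not in the group generated by $\nu$ and the smaller exponents of $g$, the right side vanishes. Since $\ker\ell$ is finite dimensional, this happens for only finitely many exponents of $g$. This proves 1.

In case 2, the left side of (\ref{rec}) is $\ell(-n)g_ne^{-nr}$, where we view $\ell$ as a nonzero polynomial. So, apart from a fixed finite set, the bad primes divide one of the nonzero numbers $\ell(-n)$ with $n\le X$. Each of these has $O(\log X)$ prime factors.
\end{proof}

\section{Closed Forms}\label{pos}

\subsection{Elliptic Solutions of (\ref{pde})}

Let $q=e^\sigma$, and let $\vartheta$ be the odd theta function of the lattice $2\pi\ii\bZ+\sigma\bZ$. The Kronecker function has the expansion \cite[\S3]{Zag}
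$$
\cK(v,w)=-\frac{\vartheta'(0)\vartheta(v+w)}{\vartheta(v)\vartheta(w)}
=-\tfrac12\coth\tfrac v2-\tfrac12\coth\tfrac w2+2\sum_{l,n\ge1}q^{ln}\sinh(lv+nw).
$$
Write $\cK=-1/w+\sum_{k\ge0}E_k(v)w^k/k!$. Comparing $q$-expansions,
\begin{equation}\label{hE}
h_{vv}=E_0,\qquad h_{v\sigma}=E_1,\qquad h_{\sigma\sigma}=E_2,\qquad h_{\sigma\sigma\sigma}=\partial_vE_3 .
\end{equation}
We use the identity $\cK(v,w)\cK(v,-w)=\wp(v)-\wp(w)$. We also use Fay's identity in genus one \cite{Fay}: if $\sum v_k\in2\pi\ii\bZ$ and $\sum w_k=0$, then
\begin{equation}\label{fay}
\sum_{k\bmod 3}\cK(v_k,w_{k+1})\,\cK(v_{k+1},-w_k)=0.
\end{equation}

\begin{lemma}\label{ell}
Let $v_k=2\pi\ii/3+t_ky$ and $G=\sum m_kh(v_k,\sigma)$. Suppose that $m=(1,1,1)$ and $e_1=0$, or that $m_3=0$ and $t_2=-2t_1$. Then
\begin{equation}\label{Geq}
\tfrac13\Big(\sum m_kt_k^3\Big)G_{\sigma\sigma\sigma}=\partial_y\left(G_{\sigma y}^2-G_{\sigma\sigma}G_{yy}\right).
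\end{equation}
\end{lemma}

\begin{proof}
The coefficient of $w^2$ in $\cK(v,w)\cK(v,-w)$ shows that
\begin{equation}\label{single}
E_1^2-E_0E_2-\tfrac13E_3\quad\text{is independent of }v.
\end{equation}
This proves (\ref{Geq}) whenever only one $m_k$ is nonzero.

In the first case we may assume $e_3\ne0$, by continuity. Put $w_k=t_kw$ in (\ref{fay}) and take the coefficient of $w^2$. Using $\sum t_k^3=3e_3$, we get
$$
\sum_{i\ne j}\left(t_it_jE_1(v_i)E_1(v_j)-t_i^2E_0(v_i)E_2(v_j)\right)=\sum_k\left(\frac{e_3}{t_k}-\frac{t_k^2}3\right)E_3(v_k).
$$
Add the terms with $i=j$, using (\ref{single}). We find that $G_{\sigma y}^2-G_{\sigma\sigma}G_{yy}$ differs from $e_3\sum E_3(v_k)/t_k$ by a function of $\sigma$. Differentiating in $y$ gives (\ref{Geq}).

In the second case both sides of (\ref{Geq}) are quadratic forms in $(m_1,m_2)$. They agree at $(1,0)$ and at $(0,1)$. They also agree at $(2,1)$, by the first case for the weights $(t_1,-2t_1,t_1)$. So they are equal.
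\end{proof}

\subsection{Matching the Initial Conditions}

Let $\chi$ be the nontrivial character modulo $3$. The cubic theta functions are
$$
a=1+6\sum_{l,n\ge1}\chi(l)q^{ln},\qquad b=\prod_{n\ge1}\frac{(1-q^n)^3}{1-q^{3n}},\qquad c^3=27q\prod_{n\ge1}\frac{(1-q^{3n})^9}{(1-q^n)^3}.
$$
We need the following classical facts \cite{BB,Co}:
\begin{gather*}
a^3=b^3+c^3,\qquad c^3=27\sum_{l,n\ge1}\chi(l)n^2q^{ln},\qquad a={}_2F_1(\tfrac13,\tfrac23;1;c^3/a^3),\\
a^2=1+12\sum_{l,n\ge1,\ 3\nmid n}nq^{ln}=\frac{d}{d\sigma}\log\frac{c^3}{b^3}.
\end{gather*}
Moreover $a$ vanishes at $\sigma_0$, the elliptic point of $\Gamma_0(3)$. The $q$-expansion of $\cK$ now gives
\begin{equation}\label{values}
E_0=\frac{\ii a}{2\sqrt3},\qquad E_1=-\frac{a^2}{12},\qquad E_2=\frac{\ii c^3}{9\sqrt3}\qquad\text{at }v=\frac{2\pi\ii}3 .
\end{equation}

\begin{prop}\label{closedprop}
Part 1 of the Main Result holds.
\end{prop}

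\begin{proof}
Set $\psi=-3a/b$. Then $\delta=-c^3/b^3$ and $d\log\delta/d\sigma=a^2$, so $d\psi/d\sigma=\delta b^2$. Pfaff's transformation gives $b={}_2F_1(\frac13,\frac13;1;\delta)$, which solves the linear equation for $f$. Hence
$$
(\tilde f,\tilde A)=(-\ii\sqrt3\,b,\ -\sigma/3)
$$
is a frame. In both cases of the Main Result, substitution shows that
$$
\sum m_k=3,\quad \sum m_kt_k=-2e_1,\quad \sum m_kt_k^2=-2e_2,\quad \sum m_kt_k^3=3e_3 .
$$
By Lemma \ref{ell}, $\tilde H=-3G$ solves (\ref{pde}) in the variables $(\tilde A,y)$. By (\ref{hE}) and (\ref{values}), at $y=0$ we have
\begin{gather*}
\tilde H_{\tilde A\tilde A}=-3\sqrt3\,\ii\,c^3=\delta\tilde f^3,\qquad
\tilde H_{\tilde Ay}=\frac32e_1a^2=-\frac{e_1}2\frac{d\log\delta}{d\tilde A},\\
\tilde H_{yy}=\sqrt3\,\ii\,e_2a=\frac{e_2}3\psi\tilde f .
\end{gather*}
So $\tilde H$ is attached to $(\tilde f,\tilde A)$.

As $q$ runs along the negative real axis from $0$ to $e^{\sigma_0}$, $\delta$ increases from $0$ to $1$, and $(1-\delta)^{1/3}=a/b=-\psi/3$. In terms of the frame (\ref{orbframe}), Gauss's connection formula reads
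$$
b=\frac{\Gamma(1/3)}{\Gamma(2/3)^2}\,f+\frac{\Gamma(2/3)}{\Gamma(1/3)^2}\,Af=b_0(1+\varepsilon A)f .
$$
Thus $\tilde f/f=J$. Integrating $d\tilde A/dA=J^{-2}$ gives $\sigma=\sigma_0+A/(b_0^2(1+\varepsilon A))$. Lemmas \ref{cauchy} and \ref{change} now yield (\ref{closed}) up to an affine function. Finally, $H$ has no constant or linear term.
\end{proof}

\subsection{Commensurable Weights}

\begin{prop}\label{rational}
If $t\in\bZ^3$ is nonzero, then $F$ is differentially algebraic.
\end{prop}

\begin{proof}
Write $(w)_n=\Gamma(w+n)/\Gamma(w)$ for $n\in\bZ$, and consider the rational function
$$
S(k,s)=\prod_{t_i\neq0}\frac{(t_is+1)_{t_i}}{(t_is+1-k/3)_{t_i}},\qquad\text{so that}\qquad
\frac{S(k+3,s)}{S(k,s)}=\prod_{t_i\ne0}\frac{t_i(s+1)-k/3}{t_is-k/3}.
$$
Let $D(s)$ be the diagonal matrix with entries $(1+z)^k/S(k,s)$, $k=0,1,2$. By (\ref{Ifun}) and induction on $k$,
$$
I(\psi,s+1)=D(s)\,S(\theta,s)\,I(\psi,s).
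$$
Define $\cA=L(s)^{-1}D(s)^{-1}L(s+1)$. Its Taylor coefficients in $x,y$ are rational in $s$, with a common denominator $\Pi(s)$, and
\begin{equation}\label{lax}
d\cA=s[\cA,dM]+\cA\,dM .
\end{equation}

We claim that $\cA$ is regular at $z=0$. First take $y=0$. The module $L\cdot V[[\psi,z]]$ is stable under $z\partial_\psi$. It is therefore stable under $S(\theta,s)$, which is a product of factors $\big(1-z\theta/(3t_i+3nz)\big)^{\pm1}$ with $n\in\bZ$. So it contains $D(s)^{-1}I(\psi,s+1)$. The columns of $L$ are $\bC[[\psi]][z]$-combinations of $I$, $z\partial_\psi I$ and $(z\partial_\psi)^2I$, and the shift replaces $z$ by $z/(1+z)$. Hence the module contains the columns of $D(s)^{-1}L(s+1)$, which proves the claim at $y=0$.

Suppose $\cA$ is regular modulo $y^n$, with value $\cA_0$ at $z=0$. The $dx$ component of (\ref{lax}) shows that $\cA_0$ commutes with $M_x$ modulo $y^n$, and hence with $M_y$. The $dy$ component then shows that $\cA$ is regular modulo $y^{n+1}$. This proves the claim, and shows that $\cA_0$ commutes with $M_x$ and $M_y$.

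At $y=0$ we have
$$
\cA_0=\prod_{t_i\ne0}\left(1-\frac{\psi M'}{3t_i}\right)^{-t_i}=1+\frac{\#\{i:t_i\ne0\}}3\,\psi M_x(0)+O(\psi^2),
$$
because both sides commute with $M_x$ and agree on $\one$. So $\one$ is a cyclic vector for $\cA_0$ over the fraction field of $\bC[[x,y]]$. The relations $M_x\cA_0^k\one=\cA_0^k\omega$ and $M_y\cA_0^k\one=\cA_0^k\ob$ then express $M_x$ and $M_y$ rationally in the entries of $\cA_0$.

By the claim, $\Pi\cA$ is a polynomial in $s$ of degree at most $\deg\Pi$. Equation (\ref{lax}) is thus a closed system of first order equations for its finitely many coefficients. The field they generate is stable under $\partial_x$ and $\partial_y$, and contains the third derivatives of $F$.
\end{proof}

\begin{Rem}
We do not claim that the system (\ref{lax}) can be solved by classical functions.
\end{Rem}

\section{Localization and Denominators}\label{den}

A \textbf{relation} is a nonzero $\alpha\in\bZ^3$ with $\alpha\cdot t=0$. Its \textbf{degree} is $\alpha_1+\alpha_2+\alpha_3$.

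\begin{prop}\label{neg1}
Suppose that $t$ has no relation of degree zero and that $F$ is differentially algebraic. Then $(1,1,1)$ or a permutation of $(2,1,0)$ is a relation.
\end{prop}

We assume the hypotheses throughout this section.

\subsection{Fixed Loci Contributions}

The localization formula \cite{Ko,GP} writes the positive degree part of $\bar F$ as a sum over trees. Let $\{i,j,k\}=\{1,2,3\}$. An edge covering with degree $d$ the line through the fixed points $i$ and $j$ contributes
$$
\frac{(-1)^dd\;\cE^{ij}_d}{d!^2(t_i-t_j)^{2d}}\,Q_k^d,\qquad
\cE^{ij}_d=\frac{\prod_{n=1}^{3d-1}\big((3d-n)t_i+nt_j\big)}{\prod_{l=0}^d\big(dt_k-(d-l)t_i-lt_j\big)} .
$$
Here $Q_k=\exp(-x+(t_k-e_1/2)y)$ is the exponential of the integral of the inserted class over the line, and it accounts for all the marked points. A vertex of valence $n$ over the $i$-th fixed point, with flag weights $w=(t_j-t_i)/d$, contributes
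$$
\big(3t_i(t_j-t_i)(t_k-t_i)\big)^{n-1}\Big(\sum w^{-1}\Big)^{n-3}\prod w^{-1}.
$$
Each tree is divided by the order of its automorphism group. Call the sum $G(Q_1,Q_2,Q_3)$.

Since there is no relation of degree zero, no denominator vanishes, and distinct monomials in the $Q_k$ are distinct exponentials in $(x,y)$. As $\bar F$ is differentially algebraic, $G$ satisfies an algebraic ODE for the derivation $\sum Q_k\partial/\partial Q_k$, identically in $Q_1,Q_2,Q_3$. Normalize one coefficient of this equation to be $1$.

\medskip
\noindent\textbf{Reduction to a number field.} Let $R$ be the $\bQ$-algebra generated by $t$ and the coefficients of the equation, and let $W=\sum\bQ t_i$. By Noether normalization, $R$ is finite over a polynomial ring $\bQ[\eta_1,\dots,\eta_n]$. The norms of the nonzero elements of $W$ are nonzero polynomials of degree at most some $N$. Send each $\eta_l$ to an algebraic number of degree greater than $N$ over the field generated by the previous ones, and extend to a homomorphism $R\to\bar\bQ$. None of the norms is sent to zero. As an element divides its norm, the homomorphism is injective on $W$.

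This specialization preserves the equation and the set of relations. After rescaling, we may assume that the $t_i$ are integers of a number field.

\begin{lemma}\label{integral}
Among the primes $\fp$ of residue characteristic greater than $X$, all but $O(X\log X)$ have the property that every $\cE_d^{ij}$ with $d\le X$ is $\fp$-integral.
\end{lemma}

\begin{proof}
The series $G|_{Q_i=Q_j=0}=\sum g_dQ_k^d$ satisfies the same ODE as $G$, so Lemma \ref{HO}.2 applies to it. It is the sum over the trees covering one line. The tree with one edge contributes to $g_d$ the number $\cE^{ij}_d$ times a unit of the ring $\bZ[t,1/d!,1/(t_i-t_j)]$. The other trees contribute a polynomial in $\cE_1^{ij},\dots,\cE_{d-1}^{ij}$ over this ring. Discard the primes dividing some $t_i-t_j$, and use induction on $d$.
\end{proof}

\subsection{Proof of Proposition \ref{neg1}}

Let $Y$ be large and $X=\lfloor Y^{0.7}\rfloor$. By the prime ideal theorem, there are $\gg Y/\log Y$ primes $\fp$ of degree one whose norm $p$ lies in $(Y/2,Y]$. Discard:
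\begin{itemize}
\item the $O(Y^{0.7}\log Y)$ exceptions in Lemma \ref{integral};
\item the $O(Y^{0.8}\log Y)$ primes dividing some $\alpha\cdot t$ with $\sum\alpha_i=0$, $0<|\alpha|\le Y^{0.4}$;
\item the $O(Y^{0.9}\log Y)$ primes dividing some nonzero $\alpha\cdot t$ with $|\alpha|\le Y^{0.3}$.
\end{itemize}
Fix a remaining prime $\fp$. Let $\mathbf e=(1,1,1)$, $\Lambda=\bZ^3/\bZ\mathbf e$, and
$$
\Lambda_\fp=\{v\in\Lambda:\det(v,\mathbf e,t)\equiv0 \bmod\fp\}.
$$
This sublattice has index $p$. By the second exclusion, its nonzero vectors have length $\gg Y^{0.4}$. By Minkowski's theorems it has a nonzero vector of length $O(Y^{0.5})$, and a basis of vectors of length $O(Y^{0.6})$.

\medskip
\noindent\textbf{Claim.} \emph{Let $v\in\Lambda_\fp$ be nonzero, of length $O(Y^{0.6})$. Then $3v$ has a lift $\tilde v\in\bZ^3$ which has both a positive and a negative entry, and is congruent modulo $\fp$ to a unit times $t$. In particular $|\tilde v|=O(|v|)$.}
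\medskip

Represent $v$ by a vector with $v_i=0\le v_k=l\le v_j=d$, so that $0<d\le X$. The condition $v\in\Lambda_\fp$ says that $\fp$ divides the $l$-th factor in the denominator of $\cE_d^{ij}$. Since $\cE_d^{ij}$ is $\fp$-integral, $\fp$ divides $(3d-n)t_i+nt_j$ for some $0<n<3d$. Put $\tilde v=3v-n\mathbf e$. The two congruences give $3d\,t\equiv(t_j-t_i)\tilde v$, and $\tilde v_i<0<\tilde v_j$. This proves the claim.

Apply it first to a vector of length $O(Y^{0.5})$. The lattice of integer vectors orthogonal to $\tilde v$ has covolume $O(Y^{0.5})$, so it contains some $\alpha\ne0$ of length $O(Y^{0.25})$. Then $\fp$ divides $\alpha\cdot t$, and the third exclusion forces $\alpha\cdot t=0$. So a relation exists. Two independent relations would give one of degree zero. Hence there is a unique primitive relation of positive degree. From now on $\alpha$ denotes this relation, which does not depend on $Y$.

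For every $v$ as in the claim, $\alpha\cdot\tilde v$ is divisible by $p$ and is $O(Y^{0.6})$. So $\alpha\cdot\tilde v=0$. This has two consequences.
\begin{enumerate}
\item The homomorphism $\Lambda\to\bZ/(\deg\alpha)$ given by $v\mapsto3\alpha\cdot v$ kills a basis of $\Lambda_\fp$, and hence kills $p\Lambda$. As $\alpha$ is primitive and $p$ is a large prime, $\deg\alpha$ divides $3$.
\item The real plane $\alpha^\perp$ projects isomorphically onto $\Lambda\otimes\bR$. Any fixed open sector contains a vector of $\Lambda_\fp$ of length $O(Y^{0.6})$. So every open sector of $\alpha^\perp$ contains a vector with entries of both signs.
\end{enumerate}
The second statement fails if $\alpha$ has entries of both signs, since $\alpha^\perp$ then meets the open positive octant. It also fails if $\alpha$ is a coordinate vector. So $\alpha$ is primitive, nonnegative and of degree $3$. It is therefore $(1,1,1)$ or a permutation of $(2,1,0)$. \qed

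\section{Exponents at Infinity}\label{expo}

\begin{prop}\label{neg2}
Suppose that $t$ has a relation of degree zero and is not a multiple of an integer vector. Then $F$ is not differentially algebraic.
\end{prop}

The hypotheses imply that the differences $t_i-t_j$ are not all zero and lie in $\bZ\tau$ for some $\tau\neq0$, and that no $t_i/\tau$ is rational. In particular $e_3\ne0$. After rescaling and permuting the weights we may assume
$$
\re t_1>0,\qquad \re t_2>0,\qquad \re t_3\neq0.
$$
We suppose that $F$ is differentially algebraic and derive a contradiction. For $w\in V$, we write $w^*$ for the linear form $(w,\cdot)$.

\subsection{Quantum Riemann-Roch}\label{qrr}

Let $\hat\Delta(z)$ be the diagonal operator acting on $\phi_k$, for $k=0,1,2$, by
$$
\exp\sum_{i=1}^3\sum_{n\ge1}\frac{B_{n+1}(k/3)-B_{n+1}(0)}{n(n+1)}\left(\frac z{t_i}\right)^n ,
$$
where the $B_n$ are the Bernoulli polynomials. Its inverse is the adjoint of $\hat\Delta(-z)$.

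Tseng's theorem (\cite{Ts}, see also \cite[\S4.1]{CCIT}) says that, up to a scalar series, $\hat\Delta(-z)$ carries the Lagrangian cone of $\cB\bZ_3$ to that of $\orb$. Here the orbifold cohomology of $\cB\bZ_3$ is identified, by rescaling the sectors, with $V$ and its product at the origin: $\omega^2=\ob$, $\omega\ob=e_3$. We use the resulting equality of tangent spaces. It states that there is a formal change of coordinates $u=x_0\one+x\omega+y\ob+(\text{higher order})\in V$ such that
\begin{equation}\label{birk}
e^{sx_0}L=\hat\Delta(z)\,e^{s\,u\cdot}\,R,\qquad R\in GL_3(\bC[[x_0,x,y,z]]).
\end{equation}
The scalar series has been absorbed in $R$.

Take the logarithmic derivative of (\ref{birk}), multiply by $z$ and set $z=0$. This shows that $du\,\cdot$ is conjugate to $dx_0+dM$. So the derivatives of $u$ are algebraic over those of $F$, and $x_0+M$ is a differentially algebraic function of $u$.

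We restrict to the line $u=\frac r3(\one+e_3^{-1/3}\omega+e_3^{-2/3}\ob)$, which is spanned by an idempotent. On it $u\,\cdot=r\,vv^*$, where $v$ is a multiple of the idempotent with $(v,v)=1$. Write $L(r,s)$ and $M(r)$ for the restrictions of $e^{sx_0}L$ and $x_0+M$. Algebraic ODEs restrict to the line, and $\partial_rL=sL\,\partial_rM$. Hence \emph{$M(r)$ and $L(r,\lambda)$ are differentially algebraic, for each $\lambda\in\bC$.}

\subsection{The Molien Series}

The series $\hat\Delta$ is the asymptotic expansion of $\Delta(s)=\mathrm{diag}(\Delta_0,\Delta_1,\Delta_2)$, where
\begin{equation}\label{binet}
\log\Delta_k(s)=\int_0^\infty e^{-s\xi}\sum_i\left(\frac{e^{k\xi/(3t_i)}-1}{e^{\xi/t_i}-1}-\frac k3\right)\frac{d\xi}\xi .
\end{equation}
By Binet's formula, $\Delta_k$ is the product over $i$ of
$$
(t_is)^{k/3}\frac{\Gamma(t_is+1-k/3)}{\Gamma(t_is+1)}\ \text{ if }\re t_i>0,\qquad
(-t_is)^{k/3}\frac{\Gamma(-t_is)}{\Gamma(k/3-t_is)}\ \text{ if }\re t_i<0 .
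$$
Thus $\Delta_0=1$, and $\Delta$ is meromorphic on $\bC$, with poles in the group $\Omega=\sum\bZ/(3t_i)$. At most one factor is of the second kind, so $\Delta$ is holomorphic for $\re s\ge0$ and $\Delta_2(0)=0$. By Stirling's formula, the asymptotic expansion holds in every half-plane $\re s\ge-N$.

Put $T_i=e^{2\pi\ii t_is}$, and let $\epsilon_i$ be the sign of $\re t_i$. The reflection formula gives
\begin{align}
\fm(s):=(\Delta(s)v,\Delta(-s)v)&=\tfrac13\big(1+\Delta_1(s)\Delta_2(-s)+\Delta_2(s)\Delta_1(-s)\big)\nonumber\\
&=\frac13\sum_{\zeta^3=1}\prod_i\left(\frac{1-T_i^{\epsilon_i}}{1-(\zeta T_i)^{\epsilon_i}}\right)^{\epsilon_i}.\label{molien}
\end{align}
This function is even, and $\fm(0)=1/3$. It tends to $1$ exponentially fast at both ends of any vertical strip.

\begin{lemma}\label{zeros}
The zeros of $\fm$ do not lie in a finitely generated subgroup of $\bC$.
\end{lemma}

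\begin{proof}
Put $T=e^{2\pi\ii\tau s}$. Summing (\ref{molien}), we find that $\fm$ is a Laurent polynomial $N(T_3,T)$ times a function whose zeros and poles lie in $\Omega$.
\begin{description}
\item[Case 1:] $\re t_3>0$. With $U=T_1T_2T_3$,
$$
N=U+U^{-1}+1+\sum_{i\ne j}T_i/T_j .
$$
\item[Case 2:] $\re t_3<0$. Choose the sign of $\tau$ so that $t_1-t_3=k\tau$ and $t_2-t_3=l\tau$ with $k,l>0$. Then
$$
N=1-T^k-T^l+T_3^3\,T^{k+l}(T^k+T^l-T^{k+l}).
$$
\end{description}
Take an irreducible factor of $N$ defining a curve in $(\bC^*)^2$ on which $T$ is not constant. As a function of $s$, this factor is an exponential sum with at least two frequencies. By Hadamard's theorem it has infinitely many zeros. The homomorphism $s\mapsto(T_3,T)$ is injective. So, if the lemma fails, the curve contains infinitely many points of a finitely generated subgroup of $(\bC^*)^2$. Lang's theorem \cite{La} says that such a curve is a translate of a subtorus. Then $N=0$ has a solution $T_3=\mathrm{const}\cdot T^\kappa$ with $\kappa\in\bQ$.

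In Case 1, $U+U^{-1}$ would then be constant or have no constant term. But $1+\sum T_i/T_j$ is a nonconstant Laurent polynomial in $T$ with nonzero constant term. In Case 2, the equation $N=0$ makes $T_3^3$ a rational function of $T$ with a zero in the interval $(0,1)$, and this is not a monomial.
\end{proof}

Rotating $t$ slightly rotates the zeros of $\fm$, so we may assume that none is on the imaginary axis. As $\fm$ is even, it has an even logarithm on that axis which vanishes at both ends. Write $\log\fm(s)=\int_\bR e^{-s\xi}\ell(\xi)\,d\xi$. The function $\ell$ is even and holomorphic in a horizontal strip, and all its derivatives decay exponentially on $\bR$. Define
$$
g(s)=\exp\int_0^\infty e^{-s\xi}\ell(\xi)\,d\xi,\qquad \rho(s)=\frac{\Delta(s)v}{g(s)} .
$$
Then $g^{\pm1}$ is bounded and holomorphic for $\re s\ge0$. The identity $g(s)g(-s)=\fm(s)$ continues $g$ meromorphically to $\bC$. It also shows that the asymptotic series $\hat g(z)$ of $g$, which satisfies $\hat g(z)\hat g(-z)=1$, is valid in every half-plane $\re s\ge-N$. The poles of $1/g$ are exactly the zeros of $\fm$ with $\re s<0$.

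We have $(\rho(s),\rho(-s))=1$, and likewise for $\hat\rho=\hat\Delta v/\hat g=\sum\rho_kz^k$. Write
$$
\rho(s)=v+\int_0^\infty e^{-s\xi}\beta(\xi)\,d\xi .
$$
The components of $\beta$ are convolution exponentials of functions holomorphic in a horizontal strip, by (\ref{binet}). So $\beta$ is analytic on $\bR$, with Taylor series $\sum\rho_{k+1}\xi^k/k!$.

We say that a function \textbf{has an expansion} if it is asymptotic at $+\infty$ to a Dirichlet series, with errors $O(e^{-N\xi})$ for every $N$, and this remains true after differentiating termwise any number of times. Move the contour to the left in the inverse Laplace transform, after subtracting enough powers of $1/(s+N+1)$ for convergence. We see that $\beta$ has the expansion $\sum\mathrm{Res}\,\rho(s)e^{s\xi}$, summed over the poles of $\rho$.

\subsection{An Integral Equation}

Consider the analytic kernel
$$
K(\xi,\xi')=(v,\beta(\xi-\xi'))+\int_0^{\xi'}(\beta(\xi-\xi'+\eta),\beta(\eta))\,d\eta .
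$$
It satisfies $K(\xi,0)=(v,\beta(\xi))$ and $(\partial_\xi+\partial_{\xi'})K=(\beta(\xi),\beta(\xi'))$. So its Taylor series is obtained from
$$
\hat K(z,w)=\frac{(\hat\rho(z),\hat\rho(w))-1}{z+w}
$$
by the substitution $z^kw^l\mapsto\xi^k\xi'^l/(k!\,l!)$. In particular $K$ is symmetric. The identity $(\rho(s),\rho(-s))=1$ gives $(v,\beta(\xi))=-\int_0^\infty(\beta(\xi+\eta),\beta(\eta))\,d\eta$ for $\xi\geq0$. Therefore
\begin{equation}\label{hankel}
K(\xi,\xi')=-\int_0^\infty(\beta(\xi+\eta),\beta(\xi'+\eta))\,d\eta\qquad(\xi,\xi'\ge0).
\end{equation}
Let $K_r$ be the integral operator with this kernel on $[0,r]$, and let
$$
\Xi_s(\xi)=e^{s\xi}v+\int_0^\xi e^{s(\xi-\eta)}\beta(\eta)\,d\eta .
$$

\begin{lemma}\label{dress}
As formal series in $r$,
$$
L(r,s)=1+s\int_0^r\Xi_s\,\varphi^*\,d\xi,\qquad\text{where }\varphi=(1+K_r)^{-1}\Xi_0 .
$$
\end{lemma}

\begin{proof}
Call the right side $\tilde L$, and call a series regular if it has no negative powers of $z$. Let $\cB$ be the substitution $w^l\mapsto\xi^l/l!$. We have
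$$
\Xi_s=\sum_{k\le l}\rho_ks^{l-k}\frac{\xi^l}{l!}=\hat\rho(z)e^{s\xi}-z\,\cB\frac{\hat\rho(z)-\hat\rho(w)}{z-w}.
$$
Hence
$$
\tilde L=s\hat\rho(z)\int_0^re^{s\xi}\varphi^*d\xi+Z,\qquad Z=1-\int_0^r\Big(\cB\frac{\hat\rho(z)-\hat\rho(w)}{z-w}\Big)\varphi^*d\xi ,
$$
and $Z$ is regular. Since $\hat g\hat\Delta^{-1}\hat\rho=v$, the matrix $(1-vv^*)\hat g\hat\Delta^{-1}\tilde L$ is regular.

Next, $v^*\hat g\hat\Delta^{-1}=\hat\rho(-z)^*$. The equation $\varphi=\Xi_0-K_r\varphi$ gives
$$
\hat\rho(-z)^*Z=\hat\rho(-z)^*-\int_0^r\big(\cB\hat K(-z,w)\big)\varphi^*d\xi=\sum_k(-z)^k\varphi^{(k)}(0)^* .
$$
Repeated integration by parts then gives
$$
v^*\hat g\hat\Delta^{-1}\tilde L=s\int_0^re^{s\xi}\varphi^*d\xi+\sum_k(-z)^k\varphi^{(k)}(0)^*=e^{sr}\sum_k(-z)^k\varphi^{(k)}(r)^* .
$$
So $\tilde L=\hat\Delta e^{sr\,vv^*}\tilde R$ with $\tilde R$ regular. By (\ref{birk}), $L^{-1}\tilde L$ is regular. Its coefficients in $r$ are also polynomials in $s$, and it equals $1$ at $s=0$. Hence $L^{-1}\tilde L=1$.
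\end{proof}

For a function $\chi$, put $\chi^\sharp(r)=\big((1+K_r)^{-1}\chi\big)(r)$. Differentiating the integral equation and using the symmetry of $K$, we get
\begin{equation}\label{deriv}
\frac d{dr}\int_0^r\chi_1\,(1+K_r)^{-1}\chi_2\,d\xi=\chi_1^\sharp\chi_2^\sharp .
\end{equation}
By Lemma \ref{dress}, $\partial_rL(r,\lambda)=\lambda\,\Xi_\lambda^\sharp(\Xi_0^\sharp)^*$ and $\partial_rM=\Xi_0^\sharp(\Xi_0^\sharp)^*$. Since $\Xi_0^\sharp(0)=v\neq0$, section \ref{qrr} shows that every $\Xi_\lambda^\sharp$ is differentially algebraic.

For $\re\lambda<0$, let $\chi_\lambda=(\one,\Xi_\lambda)/(\one,v)$. By (\ref{deriv}), the pairings
\begin{equation}\label{pairings}
\int_0^r\chi_\lambda(1+K_r)^{-1}\chi_{\lambda'}\,d\xi
\end{equation}
are differentially algebraic. Since $\Delta_0=1$, the Laplace transform of $\chi_\lambda$ is $1/\big(g(s)(s-\lambda)\big)$.

\subsection{Proof of Proposition \ref{neg2}}

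\textbf{Step 1: making the kernel small.} Multiplication by $1/g$ is an automorphism of the Hardy space of the right half-plane. So the $\chi_\lambda$ span a dense subspace of $L^2(0,\infty)$. By (\ref{hankel}), $K$ is Hilbert-Schmidt. We can therefore choose finitely many $\lambda_i$ and a symmetric matrix $(c_{ij})$ such that
$$
\tilde K(\xi,\xi')=K(\xi,\xi')+\sum c_{ij}\chi_{\lambda_i}(\xi)\chi_{\lambda_j}(\xi')
$$
has norm less than $1/2$. For any $\lambda$ with $\re\lambda<0$, the function
$$
\Phi(r)=\int_0^r\chi_\lambda(1+\tilde K_r)^{-1}\chi_\lambda\,d\xi
$$
is analytic on $[0,\infty)$, as one sees by rescaling $[0,r]$ to $[0,1]$. Since $\tilde K-K$ has finite rank, near $r=0$ it is a rational function of finitely many pairings (\ref{pairings}). So $\Phi$ satisfies an algebraic ODE on all of $[0,\infty)$.

\medskip
\noindent\textbf{Step 2: $\Phi$ has an expansion.} Let $\cP$ be the set of $\mu$ such that $-\mu$ is a pole of $\rho$ or one of the $\lambda_i$. Write $(1+\tilde K)^{-1}=1+K'$ on $L^2(0,\infty)$, and let $\varphi=(1+K')\chi_\lambda$. Then
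$$
\varphi=\chi_\lambda-\tilde K\varphi,\qquad K'=-\tilde K+\tilde K(1+K')\tilde K .
$$
By (\ref{hankel}), the $L^2$-valued function $\xi\mapsto\tilde K(\xi,\cdot)$ has an expansion with exponents in $\cP$. If $-\lambda\notin\cP$, it follows that $\varphi$ has an expansion
$$
\varphi(\xi)\sim\frac{e^{\lambda\xi}}{g(\lambda)}+\sum_{\mu\in\cP}\varphi_\mu(\xi)e^{-\mu\xi}.
$$
Likewise $K'(\xi,\xi')$ has a double expansion with exponents in $\cP\times\cP$. Its errors are $O(e^{-N\xi-\eta\xi'}+e^{-\eta\xi-N\xi'})$ for a fixed $\eta>0$.

Let $\Pi$ be the projection onto $L^2(r,\infty)$. The Schur complement formula gives
$$
(1+\tilde K_r)^{-1}\oplus0=(1+K')-(1+K')\Pi(1+\Pi K'\Pi)^{-1}\Pi(1+K').
$$
Hence, for large $r$,
\begin{equation}\label{neumann}
\Phi(\infty)-\Phi(r)=\sum_{n\ge0}(-1)^n\!\!\int_{(r,\infty)^{n+1}}\!\!\varphi(\xi_0)K'(\xi_0,\xi_1)\cdots K'(\xi_{n-1},\xi_n)\varphi(\xi_n)\,d\xi .
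\end{equation}
After the substitution $\xi_i\mapsto r+\xi_i$, each term visibly has an expansion. The sum of the terms from the $n$-th on is $O(e^{-2n\eta r})$, and so are its derivatives. So $\Phi$ has an expansion, which satisfies the same ODE as $\Phi$. By Lemma \ref{HO}.1, its exponents lie in a finitely generated group.

\medskip
\noindent\textbf{Step 3: the zeros of $\fm$ appear.} Call $\mu\in\cP$ \emph{indecomposable} if it is not a sum of two or more elements of $\cP$. Every element of $\cP$ is a sum of indecomposable ones. Suppose that $\mu$ is indecomposable and $-\mu$ is a pole of $1/g$. Then
$$
\varphi_\mu(\xi)=\mathop{\mathrm{Res}}_{s=-\mu}\frac{e^{(s+\mu)\xi}}{g(s)(s-\lambda)}-(\tilde K\varphi)_\mu(\xi).
$$
As a function of $\lambda$, the first term has a pole at $-\mu$. The second is holomorphic for $\re\lambda<0$, because $\varphi\in L^2$ depends holomorphically on $\lambda$. So $\varphi_\mu\ne0$ for all but countably many $\lambda$.

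Choose $\lambda$ outside $\sum_{\nu\in\cP}\bQ\nu$, with $1/g(\lambda)\neq0$, and with $\varphi_\mu\neq0$ for all such $\mu$. A term of (\ref{neumann}) with exponent $\mu-\lambda$ must contain the factor $e^{\lambda\xi}$ exactly once, together with $2n+1$ exponents from $\cP$ adding up to $\mu$. So $n=0$, and the term is
$$
\frac2{g(\lambda)}\int_r^\infty\varphi_\mu(\xi)e^{(\lambda-\mu)\xi}d\xi\neq0 .
$$
By Step 2, all these $\mu$ lie in one finitely generated group. The other indecomposable elements lie in $\Omega+\sum\bZ\lambda_i$. So $\cP$ lies in a finitely generated group.

But $1/g$ is a constant multiple of a component of $\rho$, so every zero of $\fm$ belongs to $\cP\cup-\cP$. This contradicts Lemma \ref{zeros}. \qed

\section{Proof of Main Result}\label{pf}

Part 1 is Proposition \ref{closedprop}. We prove part 2.

\medskip
\noindent\textbf{Sufficiency.} The theta function is differentially algebraic in $(v,\sigma)$, and by (\ref{hE}) so is $h$. Formula (\ref{closed}) and the symmetry of $F$ in the weights therefore settle case (a), which includes $t=0$, and case (b) with $t_i\ne0$. Case (b) with $t_i=0$ falls under (c). Case (c) with $t\neq0$ is Proposition \ref{rational}, after rescaling.

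\medskip
\noindent\textbf{Necessity.} Let $F$ be differentially algebraic. If $t$ has a relation of degree zero, then (c) holds by Proposition \ref{neg2}. Otherwise (a) or (b) holds by Proposition \ref{neg1}. \qed

\section{Table of Invariants}\label{table}

The following values come from Lemma \ref{cauchy} and (\ref{wdvv}). At $t=(1,1,1)$ they agree with the table in \cite{CC}.

\begin{center}\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c||c|c|}\hline
$\langle\omega^3\rangle$ & $1/3$ & $\langle\omega^6\rangle$ & $-1/27$\\ \hline
$\langle\ob^3\rangle$ & $e_3/3$ & $\langle\omega^3\ob^3\rangle$ & $(e_3-e_1e_2)/27$\\ \hline
$\langle\omega^2\ob^2\rangle$ & $-e_2/9$ & $\langle\ob^6\rangle$ & $-(e_2^3-2e_1e_2e_3+e_3^2)/27$\\ \hline
$\langle\omega^4\ob\rangle$ & $e_1/27$ & $\langle\omega^5\ob^2\rangle$ & $(2e_1^2+e_2)/81$\\ \hline
$\langle\omega\ob^4\rangle$ & $(e_2^2-e_1e_3)/27$ & $\langle\omega^7\ob\rangle$ & $-5e_1/81$\\ \hline
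\end{tabular}
\end{center}

According to the table, the coefficient of $y^4$ in $H(0,y)$ is $(2e_2^2+e_1e_3)/216$. According to (\ref{closed}) and the identity $h_{vvvv}(2\pi\ii/3,\sigma)=-\ii b^3/(3\sqrt3)$, it is $\sum m_kt_k^4/216$. The two numerators agree. They equal $2e_2^2$ when $e_1=0$, and $8t_1^4+10t_1^3t_3$ when $t_2=-2t_1$.

\begin{thebibliography}{CCIT}
\bibitem[ABK]{ABK} M. Aganagic, V. Bouchard, A. Klemm. Topological strings and (almost) modular forms. \emph{Comm. Math. Phys.} 277 (2008).
\bibitem[AvL]{AvL} H. Aratyn, J. van de Leur. Integrable structure behind the WDVV equations. \emph{Theoret. Math. Phys.} 134 (2003).
\bibitem[BB]{BB} J. Borwein, P. Borwein. A cubic counterpart of Jacobi's identity and the AGM. \emph{Trans. Amer. Math. Soc.} 323 (1991).
\bibitem[BC]{BC} A. Bayer, C. Cadman. Quantum cohomology of $[\bC^N/\mu_r]$. \emph{Compos. Math.} 146 (2010).
\bibitem[BGP]{BGP} J. Bryan, T. Graber, R. Pandharipande. The orbifold quantum cohomology of $\bC^2/\bZ_3$ and Hurwitz-Hodge integrals. \emph{J. Algebraic Geom.} 17 (2008).
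\bibitem[BO]{BO} A. Borodin, A. Okounkov. A Fredholm determinant formula for Toeplitz determinants. \emph{Integral Equations Operator Theory} 37 (2000).
\bibitem[Br]{Br} A. Brini. Conifold gap and all-genus mirror symmetry for local $\mathbb P^2$. arXiv:2509.19298.
\bibitem[CC]{CC} C. Cadman, R. Cavalieri. Gerby localization, $\bZ_3$-Hodge integrals and the GW theory of $\orb$. arXiv:0705.2158.
\bibitem[CCIT]{CCIT} T. Coates, A. Corti, H. Iritani, H.-H. Tseng. Computing genus-zero twisted Gromov-Witten invariants. \emph{Duke Math. J.} 147 (2009).
\bibitem[CI]{CI} T. Coates, H. Iritani. Gromov-Witten invariants of local $\mathbb P^2$ and modular forms. \emph{Kyoto J. Math.} 61 (2021).
\bibitem[CIJ]{CIJ} T. Coates, H. Iritani, Y. Jiang. The crepant transformation conjecture for toric complete intersections. \emph{Adv. Math.} 329 (2018).
\bibitem[CIT]{CIT} T. Coates, H. Iritani, H.-H. Tseng. Wall-crossings in toric Gromov-Witten theory I: crepant examples. \emph{Geom. Topol.} 13 (2009).
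\bibitem[Co]{Co} S. Cooper. \emph{Ramanujan's theta functions}. Springer, 2017.
\bibitem[Du]{Du} B. Dubrovin. Geometry of 2D topological field theories. arXiv:hep-th/9407018.
\bibitem[Fay]{Fay} J. Fay. \emph{Theta functions on Riemann surfaces}. Lecture Notes in Math. 352, Springer, 1973.
\bibitem[FLZ]{FLZ} B. Fang, C.-C. M. Liu, Z. Zong. On the remodeling conjecture for toric Calabi-Yau 3-orbifolds. \emph{J. Amer. Math. Soc.} 33 (2020).
\bibitem[Gi]{Gi} A. Givental. Elliptic Gromov-Witten invariants and the generalized mirror conjecture. In \emph{Integrable systems and algebraic geometry}, World Scientific, 1998.
\bibitem[GP]{GP} T. Graber, R. Pandharipande. Localization of virtual classes. \emph{Invent. Math.} 135 (1999).
\bibitem[Hu]{Hu} A. Hurwitz. Sur le d\'eveloppement des fonctions satisfaisant \`a une \'equation diff\'erentielle alg\'ebrique. \emph{Ann. Sci. \'Ec. Norm. Sup.} 6 (1889).
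\bibitem[Ir]{Ir} H. Iritani. Shift operators and toric mirror theorem. \emph{Geom. Topol.} 21 (2017).
\bibitem[Ko]{Ko} M. Kontsevich. Enumeration of rational curves via torus actions. In \emph{The moduli space of curves}, Birkh\"auser, 1995.
\bibitem[Kr]{Kr} I. Krichever. The $\tau$-function of the universal Whitham hierarchy, matrix models and topological field theories. \emph{Comm. Pure Appl. Math.} 47 (1994).
\bibitem[KS]{KS} P. Kurasov, P. Sarnak. Stable polynomials and crystalline measures. \emph{J. Math. Phys.} 61 (2020).
\bibitem[La]{La} S. Lang. Integral points on curves. \emph{Publ. Math. IH\'ES} 6 (1960).
\bibitem[LP]{LP} H. Lho, R. Pandharipande. Crepant resolution and the holomorphic anomaly equation for $\orb$. \emph{Proc. London Math. Soc.} 119 (2019).
\bibitem[Os]{Os} A. Ostrowski. \"Uber Dirichletsche Reihen und algebraische Differentialgleichungen. \emph{Math. Z.} 8 (1920).
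\bibitem[St]{St} I. Strachan. Weyl groups and elliptic solutions of the WDVV equations. \emph{Adv. Math.} 224 (2010).
\bibitem[Ts]{Ts} H.-H. Tseng. Orbifold quantum Riemann-Roch, Lefschetz and Serre. \emph{Geom. Topol.} 14 (2010).
\bibitem[Zag]{Zag} D. Zagier. Periods of modular forms and Jacobi theta functions. \emph{Invent. Math.} 104 (1991).
\bibitem[Zak]{Zak} V. Zakharov. Description of the $n$-orthogonal curvilinear coordinate systems and Hamiltonian integrable systems of hydrodynamic type, I. \emph{Duke Math. J.} 94 (1998).
\end{thebibliography}

\end{document}
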